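\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\title[Immersed fillings by removal of convex caps]
{A short proof of the filling theorem for immersed hypersurfaces
with positive first Newton transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
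\subjclass[2020]{Primary 53C42; Secondary 53C24, 57R42}
\keywords{Immersed filling, Newton transformation, partial convexity,
covering space, constant scalar curvature}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of You and Zhang that a closed
cooriented hypersurface immersed in $\R^{n+1}$, $n\ge2$, with positive
definite first Newton transformation is the boundary of a compact
immersed domain. The domain is built outside a shrinking convex set,
one cap at a time, by a covering space argument. The proof needs no
genericity, Morse theory, or collar estimates. The semidefinite case
and Yau's conjecture on constant scalar curvature follow.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Problem~31 of Yau's list \cite[p.~677]{Yau1982} concerns the closed
Euclidean hypersurfaces of constant scalar curvature. For immersions
it takes the following form.

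\begin{conjecture}\label{conj:yau}
For $n\ge2$, round spheres are the only closed connected immersed
hypersurfaces of $\R^{n+1}$ whose scalar curvature is constant.
\end{conjecture}

This was shown for convex hypersurfaces by Cheng and Yau
\cite{ChengYau1977}, for embedded ones by Ros \cite{Ros1987,Ros1988},
and for immersions with $n=3$ by Li \cite{Li2026}. You and Zhang
\cite[Theorem~1.2]{YouZhang2026} then settled the general case. Our
purpose is to give a much shorter proof of their result.

\begin{theorem}[You--Zhang]\label{thm:csc}
Let $M^n$, $n\ge2$, be nonempty, closed and connected, and suppose that
an immersion $F:M\to\R^{n+1}$ induces a metric of constant scalar
curvature $\Scal$. Then $\Scal$ is positive, and $F$ maps $M$
diffeomorphically onto a round sphere of radius $\sqrt{n(n-1)/\Scal}$.
\end{theorem}

The difficulty lies in finding a domain bounded by $F$. Once a compact
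immersed domain is available, Ros's argument applies to it, as Pinkall
observed \cite[p.~452]{Ros1987}.

Our notation follows \cite{YouZhang2026}. Manifolds and maps are
smooth, and the differential of an immersion is injective at boundary
points as well. If $F:M^n\to\R^{n+1}$ has unit normal $\nu$, we set
$$
 A=D\nu,\qquad H=\tr A,\qquad P_1=H\Id-A,
$$
so that $A>0$ on a sphere with its outward normal, and
$\Scal=H^2-|A|^2$. With $\kappa_1\le\dots\le\kappa_n$ the eigenvalues
of $A$, the first Newton transformation $P_1$ is positive definite
exactly when
\begin{equation}\label{eq:partial-convexity}
 \kappa_1+\dots+\kappa_{n-1}>0.
\end{equation}

\begin{definition}\label{def:filling}
An \emph{immersed filling} of $(F,\nu)$ is an immersion
$G:W^{n+1}\to\R^{n+1}$ of a compact manifold whose boundary is
identified with $M$, such that $G=F$ on $\partial W$ and $\nu$
corresponds under $dG$ to the outward normal.
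\end{definition}

The main result is \cite[Theorem~1.4]{YouZhang2026}.

\begin{theorem}[You--Zhang]\label{thm:filling}
Let $F:M^n\to\R^{n+1}$, $n\ge2$, be an immersion of a closed manifold
with unit normal $\nu$. If $P_1>0$, then $(F,\nu)$ has an immersed
filling.
\end{theorem}

A small inward deformation then gives the extension due to Yau, You
and Zhang \cite{YauYouZhang2026}.

\begin{corollary}\label{cor:nonnegative}
Theorem~\ref{thm:filling} remains true under the hypothesis $P_1\ge0$.
\end{corollary}

Gromov \cite[pp.~23--25]{Gromov1991} constructed fillings by moving a
hyperplane across the hypersurface, assuming that more than $(n+1)/2$
principal curvatures are nonnegative. Huisken and Sinestrari
\cite{HuiskenSinestrari2009} treated the $2$-convex case by mean
curvature flow with surgery. The proof in \cite{YouZhang2026} also
moves a hyperplane. It perturbs $F$ to obtain a generic Morse height,
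transports a filling of the sections using collars controlled by
Howard's rolling theorem \cite{Howard1999}, performs a quantitative
surgery at each critical level, and finally undoes the perturbation.
Alencar and Batista \cite{AlencarBatista2026} extended the theorem to
generalized cylinders, again with uniform collars and a separate
analysis of critical levels. A later version of \cite{Li2026} concerns
a Heintze--Karcher inequality for immersed hypersurfaces. We know that
version and \cite{YauYouZhang2026} only from excerpts and citations, so
our comparison of methods refers to \cite{YouZhang2026} and
\cite{AlencarBatista2026}.

We replace the hyperplane by a compact convex set $K$ outside which a
filling has already been found. Near an exposed point of $K$, attaching
the outer side of each sheet of $F$ turns this filling into a trivial
covering. Condition \eqref{eq:partial-convexity} shows that each outer
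side lies in a single layer of the covering, and that different outer
sides lie in different layers. The filling therefore extends over a cap
of $K$, and a maximal extension has $K=\varnothing$. Tangencies and
multiple points of any kind are covered by the same argument, and $F$
is not perturbed in the proof of Theorem~\ref{thm:filling}.

Several ideas are borrowed. Completing a filling to a covering, and the
role of connectedness of the attached side, come from
\cite[Lemma~3.1 and Remark~3.3]{YouZhang2026}, where they are used for
one sheet of a section near a Morse point. We prove the form we need,
for all sheets at once and in the ambient space. That collisions of two
sheets obstruct a sweep goes back to \cite{Gromov1991}. Extension across
small caps is familiar from Hartogs' theorem; compare
\cite{MerkerPorten2007}. The contribution of this paper is the use of a
shrinking convex set, together with Lemmas~\ref{lem:meet}
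and~\ref{lem:connected}, which take the place of the collar and Morse
theory.

These two lemmas are proved in Section~\ref{sec:preliminaries}.
Section~\ref{sec:cap} removes one cap, and Section~\ref{sec:global}
deduces Theorem~\ref{thm:filling} and Corollary~\ref{cor:nonnegative}.
Section~\ref{sec:rigidity} recalls the classical passage to
Theorem~\ref{thm:csc}.

\section{Partial fillings and outer sides}\label{sec:preliminaries}

In this section and the next, $(F,\nu)$ satisfies the hypotheses of
Theorem~\ref{thm:filling}.

\subsection{Fillings over open sets}\label{sec:partial}

A \emph{filling over} an open set $U\subset\R^{n+1}$ is a proper
immersion $G:W^{n+1}\to U$, where $\partial W$ is identified with
$F^{-1}(U)$, $G=F$ on $\partial W$, and $\nu$ corresponds to the outward
normal. The manifold $W$ may be empty or disconnected. Its
\emph{restriction} to an open set $U'\subset U$ is $G^{-1}(U')$.
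Isomorphisms of fillings are diffeomorphisms that respect the maps $G$
and the boundary identifications.

Fillings over two open sets whose restrictions to the intersection are
isomorphic glue to a filling over the union. Likewise, the union of a
chain of fillings, each a restriction of the later ones, is a filling.
In both cases the result is Hausdorff, because two points either have
different images or lie in a common open piece. The map is proper,
because properness is local on the target.

\subsection{The outer side of a sheet}\label{sec:sides}

Fix any point of $\R^{n+1}$ and take it as the origin. Let $B_r$ denote
the open ball of radius $r$ about $0$, and write
$F^{-1}(0)=\{p_1,\dots,p_k\}$, where $k\ge0$. Since $M$ is compact, there
is a ball $B$ about $0$ such that $F^{-1}(B)$ is a disjoint union of open
sets $S_i\ni p_i$, each embedded by $F$ as the zero set of a signed
distance function $d_i:B\to\R$ with gradient $\nu$ along it.

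We make the usual convexifying change of defining function,
$$
 \rho_i=d_i+\kappa_n(p_i)\,d_i^2,
$$
and shrink $B$ so that $\rho_i$ and $d_i$ have the same sign. The
\emph{outer} and \emph{inner sides} of the $i$th sheet are
$$
 O_i=\{x\in B:\rho_i(x)\ge0\},\qquad I_i=\{x\in B:\rho_i(x)\le0\}.
$$
The Hessian $Q_i$ of $\rho_i$ at $0$ has eigenvalues
$\kappa_1,\dots,\kappa_n,2\kappa_n$, evaluated at $p_i$, and
$\kappa_n>0$. The trace of a quadratic form on an $(n-1)$-dimensional
subspace is at least the sum of its $n-1$ smallest eigenvalues. Hence
\eqref{eq:partial-convexity} gives
\begin{equation}\label{eq:trace}
 \tr(Q_i|_E)>0
 \quad\text{for every subspace }E\subset\R^{n+1}
 \text{ of dimension }n-1.
\end{equation}
Let $h$ be any nonzero linear function on $\R^{n+1}$, and put
$\Pi=\ker h$.

\begin{lemma}[Outer sides meet]\label{lem:meet}
For all $i$ and $j$, equal or not, $O_i\cap O_j$ contains points of
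$\Pi\setminus\{0\}$ arbitrarily close to $0$.
\end{lemma}

\begin{proof}
As $\dim\Pi=n$, there is a subspace $E\subset\Pi$ of dimension $n-1$ on
which the differentials of $\rho_i$ and $\rho_j$ at $0$ agree. Let
$e_1,\dots,e_{n-1}$ be an orthonormal basis of $E$ diagonalizing
$Q_i|_E$, and consider the vectors $v=\pm e_1\pm\dots\pm e_{n-1}$. Each
has $Q_i(v,v)=\tr(Q_i|_E)>0$, while the average of $Q_j(v,v)$ over all
signs is $\tr(Q_j|_E)>0$. So both forms are positive at some such $v$.
Replacing $v$ by $-v$ if necessary, we may assume that the common
derivative of $\rho_i$ and $\rho_j$ at $0$ in the direction $v$ is
nonnegative. By Taylor's formula, $\rho_i(tv)>0$ and $\rho_j(tv)>0$ for
all small $t>0$.
\end{proof}

\begin{lemma}[A convex cap does not separate]\label{lem:connected}
The following holds for all sufficiently small $\delta>0$. Let $\eps>0$,
let $K$ be a compact convex set with $K\cap\{h\le\eps\}\subset B_\delta$,
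and put
$$
 V=(B\cap\{h<\eps\})\setminus K.
$$
Then, for each $i$, any two points of $O_i\cap V\cap B_\delta$ are joined
by a path in $O_i\cap V$.
\end{lemma}

\begin{proof}
We treat one index $i$ and omit it from the notation. The form $Q|_\Pi$
has at least two positive eigenvalues, for otherwise it would be
nonpositive on a subspace of dimension $n-1$, contrary to
\eqref{eq:trace}. Thus there are a $2$-dimensional subspace
$L\subset\Pi$ and numbers $c,s>0$ with $B_{2s}\subset B$ and
\begin{equation}\label{eq:convex}
 \Hess\rho_x(v,v)\ge4c|v|^2\qquad(x\in B_{2s},\ v\in L).
\end{equation}
The set
$$
 \Gamma=\{v\in L:|v|=s,\ d\rho_0(v)\ge-cs^2\}
$$
is a circle or a closed arc, and $\rho\ge cs^2$ on $\Gamma$ by
\eqref{eq:convex}. Let $\delta<s/2$ be so small that $\rho>0$ on
$\Gamma+B_\delta$ and $|d\rho_x-d\rho_0|\le cs$ for $x\in B_\delta$. Then
$$
 N=\Gamma+(B_\delta\cap\{h<\eps\})
$$
is path connected and lies in $O\cap\{h<\eps\}$. It misses $B_\delta$,
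and therefore misses $K$. So $N\subset O\cap V$, and it suffices to join
each $x\in O\cap V\cap B_\delta$ to $N$ within $O\cap V$.

Since $x\notin K$, there is a linear function $\ell$ with $\ell>\ell(x)$
on $K$. Two weak homogeneous linear inequalities in a plane have a
nonzero common solution, so we can choose $v\in L$ with
$$
 |v|=s,\qquad d\rho_x(v)\ge0,\qquad \ell(v)\le0.
$$
The segment from $x$ to $x+v$ lies in $B_{2s}$. Along it $h$ is
constant, $\ell$ does not increase, and by \eqref{eq:convex} $\rho$ does
not decrease. Hence it lies in $O\cap V$. Finally,
$d\rho_0(v)\ge d\rho_x(v)-cs^2\ge-cs^2$, so $v\in\Gamma$ and $x+v\in N$.
\end{proof}

\section{Extension across an exposed point}\label{sec:cap}

\subsection{Completion to a covering}\label{sec:completion}

We keep the notation of Section~\ref{sec:sides}. The next lemma is a
version of \cite[Lemma~3.1]{YouZhang2026} for several sheets.

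\begin{lemma}[Layers]\label{lem:layers}
Let $G:W\to V$ be a filling over a connected, simply connected open set
$V\subset B$. There are an integer $m\ge0$ and locally constant functions
$a_i:O_i\cap V\to\{1,\dots,m\}$ with pairwise disjoint graphs such that
$W$ is isomorphic to
$$
 \bigl(V\times\{1,\dots,m\}\bigr)\setminus
 \bigcup_{i=1}^k\bigl\{(x,a_i(x)):x\in V,\ \rho_i(x)>0\bigr\}.
$$
Here $G$ becomes the projection to $V$, and a boundary point $p\in S_i$
becomes $(F(p),a_i(F(p)))$.
\end{lemma}

\begin{proof}
For each $i$, attach a separate copy of $O_i\cap V$ to $W$ by identifying
$F(p)$ with $p$ for $p\in S_i\cap F^{-1}(V)$. This glues two manifolds
along their whole boundaries. We obtain a topological manifold $Z$
without boundary, and a map $\pi:Z\to V$ given by $G$ and the inclusions.

Near a boundary point $p\in S_i$, the map $G$ identifies $W$ with a
neighborhood of $F(p)$ in $I_i$, and the attached copy of $O_i\cap V$
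supplies the other side. Thus $\pi$ is a local homeomorphism. It is
proper, since it is proper on $W$ and on each of the finitely many
attached pieces. Hence $\pi$ is a finite covering, possibly empty, and
the hypothesis on $V$ gives $Z\cong V\times\{1,\dots,m\}$.

The attached pieces are disjoint continuous sections of $\pi$ over the
sets $O_i\cap V$, that is, disjoint graphs of locally constant functions
$a_i$. Deleting their parts $\{\rho_i>0\}$ leaves $W$. This
identification is a diffeomorphism because it commutes with the
immersions into $V$.
\end{proof}

\subsection{Removing a cap}\label{sec:removal}

\begin{proposition}\label{prop:cap}
Let $K\subset\R^{n+1}$ be nonempty, compact and convex. There is a
compact convex set $K'\subsetneq K$, possibly empty, such that every
filling over $\R^{n+1}\setminus K$ extends to a filling over
$\R^{n+1}\setminus K'$.
\end{proposition}

\begin{proof}
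\emph{1. Choice of the cap.}
Take as origin a point of $K$ farthest from some fixed point outside $K$.
Then $K$ lies in a closed ball with $0$ on its boundary, so there is a
nonzero linear function $h$ with $h>0$ on $K\setminus\{0\}$. Apply
Section~\ref{sec:sides} to this origin and this $h$. Choose $\delta$ as
in Lemma~\ref{lem:connected}, with $B_{3\delta}\subset B$. By
compactness, $K\cap\{h\le\eps\}\subset B_\delta$ for small $\eps>0$. Fix
such an $\eps$, with $\eps<\max_Kh$ unless $K=\{0\}$, and put
$$
 V=(B\cap\{h<\eps\})\setminus K,\qquad
 C=B_\delta\cap\{h<\eps\},\qquad
 K'=K\cap\{h\ge\eps\}.
$$
The set $K'$ is compact and convex and omits $0$. Moreover,
$K'=K\setminus C$ and $C\setminus K=V\cap B_\delta$.

\smallskip\noindent\emph{2. The set $V$ is connected and simply
connected.}
If $K=\{0\}$, then $V$ is an open convex set of dimension $n+1\ge3$ with
one point removed. Otherwise pick $z\in K$ with $h(z)=\eps$, so that
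$z\in B_\delta$. The rays from $z$ along which $h$ decreases cover $V$.
Each meets $K$ and $B$ in initial segments, and so meets $V$ in an
interval. This interval contains the point at distance $2\delta$ from
$z$, because that point lies in $B_{3\delta}\setminus B_\delta$. Hence
$V$ deformation retracts radially onto an open hemisphere.

\smallskip\noindent\emph{3. The extension.}
Let $W$ be a filling over $\R^{n+1}\setminus K$, and apply
Lemma~\ref{lem:layers} to its restriction to $V$. By
Lemma~\ref{lem:connected}, each $a_i$ is constant on
$O_i\cap(C\setminus K)$. Points of $\Pi\setminus\{0\}$ near $0$ belong to
$C\setminus K$, so by Lemma~\ref{lem:meet} these $k$ sets are nonempty
and any two of them meet. As the graphs of the $a_i$ are disjoint, the
$k$ constants are distinct. After renumbering the layers, we may assume
that $a_i=i$ on $O_i\cap(C\setminus K)$.

Over $C\setminus K$, therefore, $W$ is isomorphic to the restriction of
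$$
 X=(I_1\cap C)\sqcup\dots\sqcup(I_k\cap C)\sqcup
   \bigl(C\times\{k+1,\dots,m\}\bigr).
$$
With the inclusion on each piece, $X$ is a filling over all of $C$.
Gluing $X$ to $W$ gives a filling over
$(\R^{n+1}\setminus K)\cup C=\R^{n+1}\setminus K'$ that extends $W$.
\end{proof}

\section{Proof of the filling theorem}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $K_0$ be a closed ball containing $F(M)$. Consider the pairs $(K,W)$
in which $K\subset K_0$ is compact and convex, possibly empty, and $W$ is
a filling over $\R^{n+1}\setminus K$ with image in $K_0$. One such pair
is $(K_0,\varnothing)$. The fibers of a filling are finite, so we may
realize every $W$ on a subset of $\R^{n+1}\times\mathbb N$, with $G$ the
projection. The pairs then form a set, which we order by extension.

A nonempty chain has an upper bound, formed by the intersection of its
convex sets and the union of its fillings. By Zorn's lemma there is a
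maximal pair $(K,W)$, and Proposition~\ref{prop:cap} forces
$K=\varnothing$. Thus $G:W\to\R^{n+1}$ is a filling over the whole space,
and $W=G^{-1}(K_0)$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonnegative}]
Put $u=1+|F|^2$ and $F_t=F-tu\nu$. For small $t$ this is an immersion,
with unit normal $\nu_t=\nu+t\nabla u+O(t^2)$ and shape operator
$$
 A_t=A+tR+O(t^2),\qquad
 R=\nabla^2u+uA^2=2\Id-2\langle F,\nu\rangle A+uA^2.
$$
Since $u\ge\langle F,\nu\rangle^2$, we have
$R\ge\Id+(\Id-\langle F,\nu\rangle A)^2\ge\Id$. For vectors $v$ of unit
length in the metric induced by $F$, it follows that
$$
 \bigl\langle\bigl((\tr A_t)\Id-A_t\bigr)v,v\bigr\rangle
 \ge(n-1)t-O(t^2)\qquad(t\ge0),
$$
uniformly on $M$. Testing on eigenvectors shows that $F_s$ has $P_1>0$
for small $s>0$, so $F_s$ has an immersed filling by
Theorem~\ref{thm:filling}.

If $s$ is small, $(p,t)\mapsto F_t(p)$ is an immersion of
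$M\times[0,s]$. Along $t=s$ it lies on the outer side of $F_s$, because
$\langle-\partial_tF_t,\nu_s\rangle=u\langle\nu,\nu_s\rangle>0$. Attach
$M\times[0,s]$ to the filling along this face, and use the map to
$\R^{n+1}$ for charts at the seam. The result is an immersed filling of
$(F,\nu)$.
\end{proof}

\section{Constant scalar curvature}\label{sec:rigidity}

This section contains nothing new. It is the argument of Ros and Pinkall
\cite{Ros1987}, preceded by a standard lemma that also appears in
\cite{Li2026,YouZhang2026}.

\begin{lemma}\label{lem:admissibility}
Under the hypotheses of Theorem~\ref{thm:csc}, $\Scal>0$, and there is a
unit normal on $M$ with $H>0$ and $P_1>0$.
\end{lemma}

\begin{proof}
Where $|F|$ is largest, the principal curvatures are nonzero and of one
sign. So the constant $\Scal$ is positive, and $H^2>|A|^2$ everywhere for
either local normal. The local normals with $H>0$ therefore fit together,
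and for this choice $H>|A|\ge\kappa_n$.
\end{proof}

We use Ros's form \cite[Theorem~1]{Ros1987} of the Heintze--Karcher
inequality \cite{HeintzeKarcher1978}.

\begin{proposition}[Ros]\label{prop:ros}
Let $W^{n+1}$ be a compact connected Riemannian manifold with nonnegative
Ricci curvature and nonempty boundary. If the trace $H$ of the outward
shape operator of $\partial W$ is positive, then
$$
 (n+1)\Vol(W)\le n\int_{\partial W}\frac1H.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:csc}]
Take $\nu$ from Lemma~\ref{lem:admissibility} and a filling
$G:W\to\R^{n+1}$ from Theorem~\ref{thm:filling}, and give $W$ the flat
pullback metric. A closed component of $W$ would have open and compact
image. So there is none, and $W$ is connected because $M$ is. The
divergence theorem for the position field on $W$ gives
$\int_M\langle F,\nu\rangle=(n+1)\Vol(W)$.

The tangential part $F^\top$ of the position field satisfies
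$\nabla F^\top=\Id-\langle F,\nu\rangle A$, and
$\operatorname{div}P_1=0$ by the Codazzi equation. Hence
$$
 \operatorname{div}(P_1F^\top)=(n-1)H-\Scal\,\langle F,\nu\rangle.
$$
Integration gives Minkowski's formula \cite{Hsiung1954}, and with
Proposition~\ref{prop:ros} we obtain
$$
 (n-1)\int_MH=(n+1)\Scal\cdot\Vol(W)\le n\int_M\frac{\Scal}{H}.
$$
Since $\Scal=H^2-|A|^2$, this reads
$$
 \int_M\frac{n|A|^2-H^2}{H}\le0.
$$
The integrand is nonnegative and vanishes only at umbilic points. Thus
$A=r^{-1}\Id$ with $r=\sqrt{n(n-1)/\Scal}$, and $F-r\nu$ is constant. So
$F$ is a local diffeomorphism from the closed connected manifold $M$ to a
sphere of radius $r$. It is therefore a covering, and it has one sheet
because $n\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlencarBatista2026}
H.~Alencar and M.~Batista, \emph{Hypersurfaces of constant scalar
curvature in spherical and hyperbolic products}, arXiv:2612.33625 (2026).

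\bibitem{ChengYau1977}
S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar
curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{Gromov1991}
M.~Gromov, \emph{Sign and geometric meaning of curvature}, Rend. Sem.
Mat. Fis. Milano \textbf{61} (1991), 9--123.

\bibitem{HeintzeKarcher1978}
E.~Heintze and H.~Karcher, \emph{A general comparison theorem with
applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{Howard1999}
R.~Howard, \emph{Blaschke's rolling theorem for manifolds with boundary},
Manuscripta Math. \textbf{99} (1999), 471--483.

\bibitem{Hsiung1954}
C.-C. Hsiung, \emph{Some integral formulas for closed hypersurfaces},
Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{HuiskenSinestrari2009}
G.~Huisken and C.~Sinestrari, \emph{Mean curvature flow with surgeries of
two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009), 137--221.

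\bibitem{Li2026}
F.~Li, \emph{Sphere theorems for immersed hypersurfaces with constant
scalar curvature}, arXiv:2609.29673 (2026); later version titled
\emph{A sharp Heintze--Karcher inequality for immersed hypersurfaces in
space forms}.

\bibitem{MerkerPorten2007}
J.~Merker and E.~Porten, \emph{A Morse-theoretical proof of the Hartogs
extension theorem}, J. Geom. Anal. \textbf{17} (2007), 513--546.

\bibitem{Ros1987}
A.~Ros, \emph{Compact hypersurfaces with constant higher order mean
curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Ros1988}
A.~Ros, \emph{Compact hypersurfaces with constant scalar curvature and a
congruence theorem}, J. Differential Geom. \textbf{27} (1988), 215--220.

\bibitem{Yau1982}
S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann.
of Math. Stud., vol.~102, Princeton Univ. Press, 1982, pp.~669--706.

\bibitem{YauYouZhang2026}
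S.-T. Yau, J.~You, and H.~Zhang, \emph{Immersed hypersurfaces with
nonnegative first Newton transformation}, later version of
arXiv:2609.26665 (2026).

\bibitem{YouZhang2026}
J.~You and H.~Zhang, \emph{Immersed hypersurfaces with positive first
Newton transformation}, arXiv:2609.26665 (September 2026).

\end{thebibliography}

\end{document}
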